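# The Mathieu conjecture for SU(2) fails by two integrations by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Long disproved the Mathieu conjecture for $SU(2)$ and the $xz$-conjecture by computing the moments of explicit polynomials. We give a simpler proof of his theorem, with all its parameters and exact values. On $SU(2)$ we use only the invariance of Haar measure and the product rule. The key observation is that Long's polynomial is an eigenfunction of a divergence-free vector field. The $xz$ statement follows from one application of the fundamental theorem of calculus.

## 1. The theorem and its known proofs

A subspace $M$ of a commutative algebra is a *Mathieu–Zhao subspace* if, whenever $f^n\in M$ for all $n\ge1$, every $h$ in the algebra satisfies $hf^n\in M$ for all large $n$. Mathieu [7] conjectured that, for a compact connected Lie group $K$, the kernel of Haar integration on the $K$-finite functions has this property. Duistermaat and van der Kallen [2] proved the conjecture for tori.

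Müger and Tuset [8] reduced the case $K=SU(2)$ to their *$xz$-conjecture*. It says that if all positive powers of $f\in\mathbb C[x_1,\dots,x_l,z_1^{\pm1},\dots,z_k^{\pm1}]$ have integral zero over $[0,1]^l\times\mathbb T^k$, then $0$ is not in the convex hull of the $z$-exponents of $f$.

Write the elements of $SU(2)$ as
$$g=\begin{pmatrix}a&c\\ b&d\end{pmatrix},\qquad ad-bc=1 .$$
Every polynomial $P\in\mathbb C[a,b,c,d]$ defines an $SU(2)$-finite function, and $\int P$ denotes its normalized Haar integral. For $h\in\mathbb C[x,z^{\pm1}]$, let $\mathcal I(h)$ be its normalized integral over $[0,1]\times\mathbb T$. This is the constant term of $\int_0^1h\,dx$.

**Theorem** (Long [4, Theorems 2.1 and 4.2, Corollary 2.2, Proposition 3.1]). *Let $\lambda,\mu\in\mathbb C^\times$.*

**(A)** *Let $F=\lambda(1+\mu c)(ad+\mu^{-1}b)$ and $G=-c$. For all $n\geq1$,*
$$\int F^n=0,\qquad \int GF^n=\frac{(-1)^{n-1}\lambda^n}{\mu\,(n+1)} .$$
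*Hence the Mathieu conjecture is false for $SU(2)$.*

**(B)** *Let $r\ge1$ be an integer and $f=\lambda(1-\mu z^{-r})(1-x+\mu^{-1}xz^r)$. For all $n\ge1$,*
$$\mathcal I(f^n)=0,\qquad \mathcal I(z^{-r}f^n)=\frac{(-1)^{n-1}\lambda^n}{\mu\,(n+1)} .$$
*Hence, for all $k,l\ge1$, the $xz$-conjecture is false and the kernel of integration over $[0,1]^l\times\mathbb T^k$ is not a Mathieu–Zhao subspace.*

### Previous proofs

In [4], part (B) is proved by expanding both factors of $f^n$ binomially, evaluating beta integrals, and summing alternating binomial coefficients. Part (A) is then deduced from (B) through the Müger–Tuset integration formula. That formula is verified on monomials, using the polar description of Haar measure and the beta integral again.

Long [5] later disproved the Mathieu conjecture for every nonabelian compact connected Lie group. The core of that paper [5, Theorem 3.1] gives a second counterexample on $SU(2)$, of degree eight. Its proof writes the measure in Hopf coordinates, rewrites the polynomial as a Laurent polynomial off a null set, and extracts a constant term. It evaluates this term by a substitution and a congruence for an antiderivative.

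Dvorsky [3] carries out an algebraic counterpart of the computation in [4], by binomial expansion of powers of $\partial_a\partial_d-\partial_b\partial_c$. Its link to the Haar integral is the same monomial formula. Related Gaussian examples are treated in [6] by coefficient extraction.

### What is new

The examples and the theorem are Long's. The contribution here is the proof.

The earlier arguments for $SU(2)$ all need an explicit formula for the Haar integral, followed by a computation of coefficients of an $n$-th power. Our proof of (A) removes both steps, and it does not use (B). One identity exhibits $F^n$ as a divergence. Integrating one summand of that identity separately gives the mixed moments.

Obtaining recurrences from exact derivatives is a standard technique (see [1]), and images of differential operators are central to Zhao's treatment of Mathieu subspaces [9]. To my knowledge, the identities (3) and (4) below, and the resulting proof, are new.

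Our proof of (B) is the single identity (5), from which both moments can be read off. It needs no beta integral and no binomial sum. The idea of taking an antiderivative before extracting a coefficient also appears, for a different polynomial, in [5].

Sections 2 and 3 are the complete proof. They use no result from the references.

## 2. Proof of (A)

By scaling, assume $\lambda=1$. Consider the derivations
$$D=\mu\,(a\,\partial_b+c\,\partial_d),\qquad E=b\,\partial_b-c\,\partial_c$$
of $\mathbb C[a,b,c,d]$. They are infinitesimal translations, so
$$\int DP=\int EP=0\qquad\text{for every polynomial }P. \tag{1}$$
Indeed, for $X,Y\in\mathfrak{su}(2)$ the integral of $P(e^{tX}ge^{tY})$ does not depend on $t$. So the derivative of $P$ in the direction $Xg+gY$ has integral zero. By $\mathbb C$-linearity the same holds for all traceless complex matrices $X,Y$. The choice $X=\left(\begin{smallmatrix}0&0\\ \mu&0\end{smallmatrix}\right)$, $Y=0$ gives $D$, and $Y=-X=\operatorname{diag}(\tfrac12,-\tfrac12)$ gives $E$.

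Put $u=1+\mu c$, so that $F=u\,(ad+\mu^{-1}b)$. Then
$$Dd=\mu c,\qquad Eu=-\mu c,\qquad DF=au^2,\qquad EF=\mu^{-1}b-\mu\,acd .$$
Thus $d\cdot DF=u\,(ad+\mu\,acd)$, and on $SU(2)$ we get
$$d\cdot DF+u\cdot EF=F,\qquad\quad d\cdot DF-\mu cF=u\,(ad-bc)=u. \tag{2}$$

**Pure moments.** Let $n\ge1$. Since $Dd+Eu=0$, the product rule and the first identity in (2) give
$$D(F^nd)+E(F^nu)=nF^n. \tag{3}$$
By (1), $\int F^n=0$.

**Mixed moments.** The product rule and the second identity in (2) give
$$D(F^nd)=(n+1)\,\mu cF^n+n\,\mu cF^{n-1}+nF^{n-1}. \tag{4}$$
Put $m_n=(n+1)\,\mu\int GF^n$ for $n\ge0$. Then $m_0=-\int Dd=0$, and integrating (4) gives
$$m_n+m_{n-1}=n\int F^{n-1}=\begin{cases}1,&n=1,\\ 0,&n\ge2.\end{cases}$$
Hence $m_n=(-1)^{n-1}$ for all $n\ge1$. $\qquad\blacksquare$

## 3. Proof of (B)

First let $\lambda=\mu=r=1$. Then $f$ is affine in $x$. It equals $q=1-z^{-1}$ at $x=0$ and $p=z-1$ at $x=1$, and its slope is $pq$. Since $p/q=z$, the fundamental theorem of calculus gives
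$$(n+1)\int_0^1f^n\,dx=\frac{p^{n+1}-q^{n+1}}{pq}=z\,(z-1)^{n-1}-z^{-1}(1-z^{-1})^{n-1}. \tag{5}$$
This holds for $z\ne0,1$, so the two outer expressions agree as Laurent polynomials. On the right, the first term has only positive powers of $z$ and the second only negative powers. So the constant term is $0$ and the coefficient of $z$ is $(-1)^{n-1}$. These are the two required formulas.

In general, replace $z$ by $z^r/\mu$ in (5) and multiply by $\lambda^n$. The constant term is still $0$, and the coefficient of $z^r$ is $(-1)^{n-1}\lambda^n/\mu$.

The $z$-exponents of $f$ are $-r,0,r$, so their convex hull contains $0$. This proves the remaining assertions for $k=l=1$. For larger $k,l$, regard $f$ and $z^{-r}$ as functions of $x_1,z_1$ alone, which leaves the integrals unchanged. $\qquad\blacksquare$

## 4. Two remarks

Neither remark is needed for the theorem. Take $\lambda=\mu=1$.

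**Why the example works.** The derivation $V=d\cdot D+u\cdot E$ satisfies $VP=D(Pd)+E(Pu)$. So $\int VP=0$ for all $P$, which says that the complex vector field $V$ is divergence-free. By (2), $VF=F$. The moments of $F$ therefore vanish for the same reason as those of $e^{i\theta}$ on the circle.

If $G$ were a finite sum of eigenfunctions of $V$, then for large $n$ the function $GF^n$ would be a sum of eigenfunctions with nonzero eigenvalues. It would then have integral zero, as Mathieu predicted. This is what happens when the vector field generates a circle of translations. Here, however, $VG=G^2-G$, so each application of $V$ raises the degree in $G$, and no such decomposition exists.

**The same proof works on $SU(N)$.** For $g\in SU(N)$ with $N\ge2$, put
$$a=g_{11},\quad b=g_{21},\quad c=-\bar b,\quad d=\bar a,\quad \Delta=ad-bc=|a|^2+|b|^2 .$$
Left multiplication by the upper left $SU(2)$, and conjugation by its diagonal matrices, transform $a,b,c,d$ exactly as before. So (1) holds for Haar measure on $SU(N)$. Identity (3) did not use $\Delta=1$, and in (4) the last two terms acquire a factor $\Delta$.

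Since $D\Delta=E\Delta=0$, we obtain $\int\Delta^jF^n=0$ for $n\ge1$ and $j\ge0$. Likewise, the numbers $m_{n,j}=(n+1)\int\Delta^jGF^n$ satisfy
$$m_{0,j}=0,\qquad m_{n,j}+m_{n-1,j+1}=n\int\Delta^{j+1}F^{n-1}.$$
Therefore, for all $n\ge1$,
$$\int_{SU(N)}F^n=0,\qquad \int_{SU(N)}GF^n=\frac{(-1)^{n-1}}{n+1}\int_{SU(N)}\Delta^n\neq0 .$$
The failure of the conjecture for $SU(N)$ is known from [5], with an example of degree eight. This argument shows that the original cubic already suffices.

## References

[1] G. Almkvist and D. Zeilberger, *The method of differentiating under the integral sign*, J. Symbolic Comput. 10 (1990), 571–591.

[2] J. J. Duistermaat and W. van der Kallen, *Constant terms in powers of a Laurent polynomial*, Indag. Math. 9 (1998), 221–231.

[3] A. Dvorsky, *An explicit five-variable counterexample to the Generalized Vanishing Conjecture*, arXiv:2608.07338 (2026).

[4] C. D. Long, *Counterexamples to the $xz$-conjecture and the Mathieu conjecture for $SU(2)$*, arXiv:2607.19012 (2026).

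[5] C. D. Long, *The Mathieu property for compact connected Lie groups*, arXiv:2609.16178 (2026).

[6] C. D. Long, *Small counterexamples to the Gaussian Moments Conjecture*, arXiv:2607.18186 (2026).

[7] O. Mathieu, *Some conjectures about invariant theory and their applications*, in Algèbre non commutative, groupes quantiques et invariants (Reims, 1995), Sémin. Congr. 2, Soc. Math. France, 1997, 263–279.

[8] M. Müger and L. Tuset, *The Mathieu conjecture for $SU(2)$ reduced to an abelian conjecture*, Indag. Math. 35 (2024), 114–118.

[9] W. Zhao, *Generalizations of the image conjecture and the Mathieu conjecture*, J. Pure Appl. Algebra 214 (2010), 1200–1216; arXiv:0902.0212.
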